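\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{\Large\bf A Short Proof of the Non-Existence of Classical Solutions with Finite Energy to the Compressible Navier-Stokes Equations with Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Xin proved that the compressible Navier-Stokes equations with compactly supported density have no solution in $C^1([0,T];H^m)$, however small $T$ is, in three situations. The first two are one-dimensional flows, isentropic or without heat conduction, under conditions on the data near the vacuum. The third is heat-conductive flow with finite entropy in any dimension. We deduce all three theorems from one comparison with an explicit function, in Eulerian coordinates. In one dimension the comparison is applied to the second antiderivative of the momentum, which is a supersolution whenever the pressure is nonnegative. The proof also removes the hypotheses on the gradients of the initial density and internal energy in one dimension, and the hypothesis of finite entropy in dimensions $n\le4$.
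\end{abstract}

\section{Introduction and Main Results}

The density $\rho$, velocity $u$, pressure $p$ and internal energy $e$ of a viscous polytropic gas in $\R^n$ obey the full compressible Navier-Stokes system
\begin{equation}\label{full}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\\
&(\rho e)_t+\dv(\rho eu)+p\dv u=\tfrac{\mu}{2}|\nabla u+(\nabla u)^*|^2+\lambda(\dv u)^2+\tfrac{\kappa(\gamma-1)}{R}\Delta e.
\end{aligned}\right.
\end{equation}
The constants satisfy $\mu>0$, $2\mu+n\lambda\ge0$, $\kappa\ge0$, $\gamma>1$ and $R>0$. The pressure and the entropy $S$ are given by
\begin{equation}\label{state}
p=(\gamma-1)\rho e,\qquad
e=\frac{A}{\gamma-1}\exp\Big(\frac{(\gamma-1)S}{R}\Big)\rho^{\gamma-1},\qquad A>0.
\end{equation}
We prescribe continuous initial data $(\rho_0,u_0,e_0)$ such that, for some nonempty bounded open set $\Omega\subset\R^n$,
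\begin{gather}
\supp\rho_0=\bar\Omega,\qquad \rho_0>0\ \text{ in }\Omega,\label{rho0}\\
e_0\ge0,\qquad e_0\not\equiv0\ \text{ in }\Omega.\label{e0}
\end{gather}
The isentropic system consists of the first two equations of \eqref{full} with $p=A\rho^\gamma$. Its initial data are $(\rho_0,u_0)$, subject to \eqref{rho0}.

Away from vacuum, Matsumura and Nishida \cite{MN} constructed global solutions near a constant state in inhomogeneous Sobolev spaces. When vacuum is allowed, the local theory of Cho and Kim \cite{CK1,CK2} and the global theory of Huang, Li and Xin \cite{HLX} use homogeneous spaces, which do not control $\|u\|_{L^2}$. Xin \cite{Xin} showed that $H^m$ solutions with compactly supported density cannot be global, for flows without heat conduction and for a class of isentropic flows; see also \cite{XY}.

Li, Wang and Xin \cite{LWX} then proved that such solutions can fail to exist even locally in time. They reduce the Cauchy problem to an overdetermined problem in $\Omega$ and pass to Lagrangian coordinates. There they establish a weak maximum principle, a Hopf boundary lemma and a strong maximum principle for two degenerate parabolic operators. This scheme was later adapted to free boundary problems by Liu and Yuan \cite{LY}, and to a two-phase model by Li, Wang and Zhang \cite{LWZ}. For a positive density that decays fast at infinity, Li and Xin \cite{LX} used a Hopf type lemma in one dimension to show that the entropy becomes unbounded at once, and that for still faster decay the temperature becomes uniformly positive.

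This paper gives a short, self-contained proof of the three main theorems of \cite{LWX}, in the following stronger form. The index $m$ may be any real number in the stated range.

\begin{Theorem}\label{T1}
Let $n=1$, $\nu:=2\mu+\lambda>0$, and let \eqref{rho0} hold with $\Omega=(0,1)$. Suppose that for some $\ell\in(0,1)$ either
\begin{equation}\label{left}
u_0\le0\ \text{ in }(0,\ell),\qquad u_0(\ell)<0,
\end{equation}
or
\begin{equation}\label{right}
u_0\ge0\ \text{ in }(\ell,1),\qquad u_0(\ell)>0.
\end{equation}
Then the Cauchy problem for the isentropic system has no solution $(\rho,u)\in C^1([0,T];H^m(\R))$ with $m>\frac32$ and $T>0$.
\end{Theorem}

\begin{Theorem}\label{T2}
Under the hypotheses of Theorem \ref{T1}, let also $\kappa=0$ and let \eqref{e0} hold. Then the Cauchy problem for \eqref{full} has no solution $(\rho,u,e)\in C^1([0,T];H^m(\R))$ with $m>\frac32$ and $T>0$.
\end{Theorem}

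\begin{Remark}
Theorems 1.1 and 1.2 of \cite{LWX} assume $m>2$ and \eqref{left} or \eqref{right}. In addition they require $(\rho_0)_x/\rho_0$, or a similar expression involving $(e_0)_x$, to have a fixed sign and stay away from zero on the same interval. That requirement is not needed here. The condition $\nu>0$ is tacit in \cite{LWX}. For $\nu=0$ one has the Euler equations, which do admit local $H^m$ solutions with compactly supported density \cite{MUK}.
\end{Remark}

As in \cite{LWX}, finiteness of the entropy is used only through the following consequence of \eqref{state}: $e(\cdot,t)$ vanishes outside $\supp\rho(\cdot,t)$. For such solutions it makes no difference whether $e_0\ge0$ is imposed in $\Omega$ or in all of $\R^n$.

\begin{Theorem}\label{T3}
Let $n\ge1$, $\kappa>0$, $m>\frac n2+1$ and $T>0$, and assume \eqref{rho0} and \eqref{e0}.
\begin{enumerate}
\item[\rm(i)] The Cauchy problem for \eqref{full} has no solution $(\rho,u,e)\in C^1([0,T];H^m(\R^n))$ with finite entropy.
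\item[\rm(ii)] If $n\le4$, it has no solution in this space at all.
\end{enumerate}
\end{Theorem}

Part (i) contains Theorem 1.3 of \cite{LWX}, where $m>[\frac n2]+2$.

Two observations shorten the proof. The first is that the vacuum should be kept inside the domain. An inequality of the form
\[
\rho\,(w_t+b\cdot\nabla w+cw)\ge k\Delta w
\]
spreads the positivity of $w$ with infinite speed, whether or not $\rho$ vanishes. One comparison with $\exp(a(Vt-|x|))-1$ shows this (Lemma \ref{L}). It therefore suffices to find such a $w$ that vanishes far away, and no analysis at the boundary of the gas is required. When $\kappa>0$ we take $w=e$.

The second observation supplies $w$ in one dimension. The velocity, which is used in \cite{LWX}, is a sub- or supersolution only where $p_x$ has a sign. By contrast, the function $Z$ that solves $Z_{xx}=-\rho u$ and vanishes near $-\infty$ satisfies
\[
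\rho Z_t-\nu Z_{xx}=\rho\int_{-\infty}^x(\rho u^2+p)\,dy,
\]
so that only the sign of $p$ itself matters.

Several ingredients come from earlier work. The idea of attacking the problem by a maximum principle is due to \cite{LWX}, and the vanishing of the velocity in the vacuum is due to Xin \cite{Xin}. Lemma \ref{L} is a strong maximum principle of classical type, and its exponential barrier goes back to Hopf \cite{Hopf} and Nirenberg \cite{Nir}. Integrating the one-dimensional momentum equation once in space is a familiar device of Kazhikhov and Shelukhin \cite{KS}; here it is integrated twice.

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4, respectively.

\section{Proof of Theorem \ref{T1}}

\subsection{Reformulation of Theorem \ref{T1}}

We begin with two facts that hold in every dimension, for any solution in $C^1([0,T];H^m(\R^n))$ with $m>\frac n2+1$. First, by Sobolev embedding, the unknowns are $C^1$ on $\R^n\times[0,T]$, are bounded together with their first derivatives, and tend to $0$ as $|x|\to\infty$, uniformly in $t$. Second, along the particle path $X(t)$ defined by $X'=u(X,t)$, $X(0)=y$, the continuity equation gives
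\begin{equation}\label{path}
\rho(X(t),t)=\rho_0(y)\exp\Big(-\int_0^t\dv u(X(s),s)\,ds\Big).
\end{equation}
Every point $(x,t)$ lies on such a path, and $u$ is bounded. Hence there is $N>0$ such that
\begin{equation}\label{supp}
\rho\ge0\ \text{ everywhere},\qquad \rho(x,t)=0\ \text{ for }|x|\ge N,\ 0\le t\le T.
\end{equation}

Now let $n=1$. The first two equations of \eqref{full} become
\begin{equation}\label{1d}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p-\nu u_x)_x=0 .
\end{equation}
The only properties of the pressure that we need are
\begin{equation}\label{p}
p\in C^1(\R\times[0,T]),\qquad p\ge0,\qquad p=0\ \text{ wherever }\rho=0 .
\end{equation}
They hold for $p=A\rho^\gamma$, since $\gamma>1$. Theorem \ref{T1} is thus a special case of the next statement.

\begin{Theorem}\label{T4}
Under the hypotheses of Theorem \ref{T1}, there is no triple $(\rho,u,p)$ with $\rho,u\in C^1([0,T];H^m(\R))$, $m>\frac32$, $T>0$, that satisfies \eqref{1d} and \eqref{p} and takes the initial values $(\rho_0,u_0)$.
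\end{Theorem}

\subsection{Proof of Theorem \ref{T4}}

The following lemma will also be used in Section 4, so we state it in $\R^n$. Its domain $D$ is the exterior of a ball if $n\ge2$, and a half-line if $n=1$.

\begin{Lemma}\label{L}
Let $D$ be a connected component of $\{x\in\R^n:|x-x_0|>r\}$, where $r>0$. Let $k>0$, let $\rho\ge0$, $b$ and $c$ be bounded on $D\times(0,T]$, and put
\[
Lw=\rho\,(w_t+b\cdot\nabla w+cw)-k\Delta w .
\]
Suppose that $w\in C^1(\bar D\times[0,T])$ has a continuous Laplacian, tends to $0$ as $|x|\to\infty$ uniformly in $t$, and satisfies
\[
Lw\ge0\ \text{ in }D\times(0,T],\qquad w\ge0\ \text{ on }D\times\{0\},\qquad w>0\ \text{ on }\partial D\times[0,T].
\]
Then $w(x,T)>0$ for all $x\in D$.
\end{Lemma}

\begin{proof}
Take $x_0=0$. Replacing $w$ by $\exp(-Kt)w$ replaces $c$ by $c+K$, so we may assume $c\ge0$. Let $M$ be a bound for $\rho$, $|b|$ and $c$. Given $V>0$, set
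\[
\Phi=E-1,\qquad E=\exp\big(a(Vt-|x|)\big).
\]
For a sufficiently large constant $a>0$ we have, in $D\times(0,T]$,
\begin{align*}
L\Phi&=\rho\Big(aV-a\,\frac{b\cdot x}{|x|}+c\Big)E-\rho c-k\Big(a^2-\frac{(n-1)a}{|x|}\Big)E\\
&\le\Big(M(aV+aM+M)+\frac{k(n-1)a}{r}-ka^2\Big)E<0 .
\end{align*}
Choose $\varepsilon>0$ so small that $z=w-\varepsilon\Phi$ is nonnegative on the compact set $\partial D\times[0,T]$. At $t=0$ we have $\Phi<0$, and hence $z\ge0$. Moreover $z\to\varepsilon$ as $|x|\to\infty$, uniformly in $t$.

If $z$ took a negative value, it would therefore attain a negative minimum at a point of $D\times(0,T]$. At that point
\[
z_t\le0,\qquad\nabla z=0,\qquad cz\le0,\qquad\Delta z\ge0,
\]
so $Lz\le0$.\footnote{For integer $m$ in the ranges of \cite{LWX}, our functions are $C^2$ in $x$, and $\Delta z\ge0$ is the second derivative test. It remains true if $\Delta z$ is only a continuous distributional Laplacian. Indeed, if $\Delta z<0$ at a local minimum, then $z$ is superharmonic nearby, hence constant nearby by the mean value inequality, which contradicts $\Delta z<0$.} This is impossible, because $Lz=Lw-\varepsilon L\Phi>0$. Thus $w\ge\varepsilon\Phi$, and so $w(x,T)>0$ for $x\in D$ with $|x|<VT$. As $V$ is arbitrary, the lemma follows.
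\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that $(\rho,u,p)$ is such a triple. The reflection $x\mapsto1-x$, $u\mapsto-u$ preserves \eqref{1d} and exchanges the two sign conditions, so we may assume \eqref{left}.

By \eqref{1d} and \eqref{p}, $u_{xx}$ is continuous. For $x<-N$ we have $\rho=p=0$, so $u_{xx}=0$ there. Since $u\to0$ at infinity, it follows that $u=0$ for $x\le-N$. Define
\[
Z(x,t)=-\int_{-\infty}^x(x-y)\,(\rho u)(y,t)\,dy .
\]
Then $Z$ is $C^1$, $Z_{xx}=-\rho u$, and
\begin{equation}\label{Zzero}
Z(x,t)=0\quad\text{for }x\le-N .
\end{equation}
The momentum equation and an integration by parts give
\[
Z_t=\int_{-\infty}^x(x-y)\,(\rho u^2+p-\nu u_y)_y\,dy=\int_{-\infty}^x(\rho u^2+p)\,dy-\nu u .
\]
Multiplying by $\rho$, we obtain
\[
\rho Z_t-\nu Z_{xx}=\rho\int_{-\infty}^x(\rho u^2+p)\,dy\ge0 .
\]

By \eqref{rho0} and \eqref{left}, $\rho_0u_0\le0$ on $(-\infty,\ell]$, with strict inequality near $\ell$. Hence $Z(\cdot,0)\ge0$ on $(-\infty,\ell]$ and $Z(\ell,0)>0$. After decreasing $T$, we have $Z(\ell,t)>0$ for $0\le t\le T$. Lemma \ref{L}, with $D=(-\infty,\ell)$, $k=\nu$ and $b=c=0$, now gives $Z(x,T)>0$ for all $x<\ell$. This contradicts \eqref{Zzero}.
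\end{proof}

\section{Proof of Theorem \ref{T2}}

Suppose that a solution exists. By Theorem \ref{T4}, it suffices to verify \eqref{p} for $p=(\gamma-1)\rho e$, and only the sign is in question. Along a particle path that starts outside $\Omega$ we have $\rho=0$ by \eqref{path}, so $p=0$. Along a path that starts in $\Omega$ we have $\rho>0$, and the energy equation with $\kappa=0$ reads
\[
\frac{d}{dt}\,e(X(t),t)+(\gamma-1)u_x\,e=\frac{\nu u_x^2}{\rho}\ge0 .
\]
Since $e_0\ge0$ in $\Omega$, an integrating factor shows that $e\ge0$ along the path. Hence $p\ge0$ everywhere.\qed

\section{Proof of Theorem \ref{T3}}

Suppose that $(\rho,u,e)\in C^1([0,T];H^m(\R^n))$ is a solution, and put $k=\kappa(\gamma-1)/R>0$. The Cauchy-Schwarz inequality gives $|\nabla u+(\nabla u)^*|^2\ge\frac4n(\dv u)^2$. The first and third equations of \eqref{full} therefore imply that $\Delta e$ is continuous and that
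\begin{equation}\label{super}
\rho\big(e_t+u\cdot\nabla e+(\gamma-1)(\dv u)\,e\big)-k\Delta e\ge\Big(\frac{2\mu}{n}+\lambda\Big)(\dv u)^2\ge0 .
\end{equation}
By \eqref{e0}, there is a closed ball $B$ on which $e_0>0$. After decreasing $T$, we have $e>0$ on $B\times[0,T]$. Apply Lemma \ref{L} on each component of $\R^n\setminus B$, with $w=e$, $b=u$ and $c=(\gamma-1)\dv u$. It gives
\begin{equation}\label{pos}
e(x,T)>0\quad\text{for all }x\in\R^n .
\end{equation}
If the entropy is finite, then $e(x,T)=0$ for $|x|>N$ by \eqref{supp}. This contradicts \eqref{pos} and proves (i).

For (ii), let $n\le4$. By \eqref{supp} and \eqref{super}, $e(\cdot,T)$ is superharmonic in $\{|x|>N\}$, while
\[
\Delta|x|^{-n/2}=\frac{n(4-n)}{4}\,|x|^{-n/2-2}\ge0 .
\]
By \eqref{pos}, there is $\delta>0$ such that $e(x,T)-\delta|x|^{-n/2}\ge0$ on $\{|x|=N\}$. This difference is superharmonic in $\{|x|>N\}$ and tends to $0$ at infinity, so it is nonnegative there by the minimum principle. Consequently
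\[
\int_{\R^n}e(x,T)^2\,dx\ge\delta^2\int_{|x|>N}|x|^{-n}\,dx=\infty,
\]
which contradicts $e(\cdot,T)\in H^m(\R^n)$.\qed

\end{document}
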